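\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathscr{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Curvature quantization up to dimension eight]{Curvature quantization for free boundary minimal hypersurfaces up to ambient dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sequences of free boundary minimal hypersurfaces, embedded or two-sided immersed, with bounded index and area in a compact manifold of dimension at most eight. A subsequence decomposes into a finite tree of bubbles, joined by necks each of which follows a single stable cone. This yields an exact quantization identity for the total absolute curvature and the finiteness of diffeomorphism types. It also yields the asymptotics of the total curvature, which in dimension eight acquires a term proportional to the lengths of the necks. These results extend a theorem of Ambrozio, Buzano, Carlotto and Sharp on embedded hypersurfaces in dimension at most seven. In higher dimensions they hold precisely when the second fundamental forms satisfy a critical weak Lebesgue bound. In dimension at most six we also prove quantization with no bound on the area.
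\end{abstract}

\maketitle

\section{Introduction}

Variational methods usually produce a minimal hypersurface together with bounds on its area and on its Morse index, and one would like to know how much geometry these two numbers control. In closed manifolds of dimension at most seven, the possible degenerations were described by Chodosh--Ketover--Maximo \cite{CKM} and Buzano--Sharp \cite{BS}. The free boundary case is due to Ambrozio, Buzano, Carlotto and Sharp \cite{ABCS}, building on \cite{ACS}.

To recall their theorem, let $(N^{n+1},g)$ be a compact manifold with boundary. Let $\mathfrak{M}_p(\Lambda,\mu)$ be the class of connected, properly embedded free boundary minimal hypersurfaces with area at most $\Lambda$ whose $p$-th Jacobi eigenvalue satisfies $\lambda_p\geq-\mu$. If $2\leq n\leq 6$, every sequence in this class has a subsequence of pairwise diffeomorphic hypersurfaces $M_k$ that converges, away from finitely many points and with some multiplicity $m$, to a smooth limit $M$. Moreover, the total curvature $\A=\int|A|^n$ obeys
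\begin{equation}\label{eq:ABCS}
\A(M_k)\to m\A(M)+\sum_{j=1}^J\A(\Sigma_j),\qquad J\leq p-1,
\end{equation}
where the $\Sigma_j$ are complete minimal hypersurfaces in $\R^{n+1}$ or in a half-space.

In the same range of dimensions, Betti numbers were later bounded linearly by the index by Song \cite{So} and Cordero-Misteli--Franz \cite{CMF}. In ambient dimension eight, where stable cones need not be flat, Edelen \cite{Ed} proved that closed embedded minimal hypersurfaces of bounded area and index, possibly singular, have finitely many diffeomorphism types; see also \cite{AMM} for quantitative estimates on the singular set. Bellettini--Li--Parise--Sarnataro \cite{BLPS} have recently established compactness for stable embedded free boundary hypersurfaces in every dimension. To our knowledge, no analogue of \eqref{eq:ABCS} was available in dimension eight, even for closed embedded hypersurfaces, and finiteness of diffeomorphism types was not known there for free boundary or for immersed hypersurfaces. We prove both.

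Let us fix the setting. The manifold $N^{n+1}$ is compact and connected, its boundary may be empty, and $\mathcal G$ is a $C^\infty$-compact set of metrics on $N$, for instance a single metric. A \textsl{hypersurface} is an immersion $F:M^n\to N$. Integrals are taken on the domain, so that multiplicities are built in, and $M\cap U$ stands for $F^{-1}(U)$. For $p\geq1$ and $\Lambda,\mu\geq0$, we let $\I_p(\Lambda,\mu)$ be the class of smooth compact hypersurfaces with $F^{-1}(\partial N)=\partial M$ which are embedded or two-sided, and which for some $g\in\mathcal G$ are minimal, meet $\partial N$ orthogonally, and satisfy
\[
\h^n(M)\leq\Lambda,\qquad \lambda_p(M)\geq-\mu .
\]
This class contains $\mathfrak M_p(\Lambda,\mu)$. We write $Q$ for the second variation form. Then $\ind_\mu$ is the largest dimension of a space of compactly supported normal sections on which $Q+\mu\|\cdot\|_{L^2}^2$ is negative definite, and $\ind=\ind_0$. Besides $\A$, we consider the \textsl{total absolute curvature}
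\[
\K(M)=\int_M|\det A|\,d\h^n .
\]
For $n=2$ one has $\A=2\K$, so both functionals generalize the classical total curvature.

All limit objects below may be disconnected or empty, and may touch the ambient boundary at interior points. A \textsl{link} is a compact two-sided minimal hypersurface $\Gamma$ of $S^n$, or of a closed hemisphere with free boundary. We set
\[
a(\Gamma)=\int_\Gamma|A_\Gamma|^n\,d\h^{n-1}.
\]
A link is \textsl{rigid} if, on each component of $\Gamma$ (of its double, in the hemisphere case), all Jacobi fields come from rotations. Totally geodesic links are rigid, and so are the products of two spheres, that is, the links of the Simons and Lawson cones \cite{AA}. A hypersurface is \textsl{conical} at a point, or at infinity, if its dilations there converge, smoothly away from the vertex, to the cone over a single link. A \textsl{bubble} is a two-sided free boundary minimal hypersurface, properly immersed in $\E\setminus Y$, which is conical at infinity and at each point of $Y$. Here $\E$ is $\R^{n+1}$ or a closed half-space, and $Y$ is finite.

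If $\Sigma$ is a bubble, or a hypersurface of $N$ with finitely many conical points, let $\Sigma^R$ be what remains after removing the balls of radius $1/R$ around those points and, for a bubble, the region $|x|>R$. When the limit exists, we put
\[
\A_{\rm ren}(\Sigma)=\lim_{R\to\infty}\Big(\A(\Sigma^R)-\log R\,\sum_\Gamma a(\Gamma)\Big),
\]
the sum being over the links of $\Sigma$ at its conical points and at infinity.

\begin{thm}\label{thm:main}
Let $2\leq n\leq7$ and let $\{M_k\}$ be a sequence in $\I_p(\Lambda,\mu)$. After passing to a subsequence, the metrics converge, and $M_k$ converges smoothly away from a finite set $Y_0\subset N$ to a free boundary minimal hypersurface $\Sigma_0$ which is conical at the points of $Y_0$. There are finitely many bubbles $\Sigma_1,\dots,\Sigma_J$, with links at infinity $\Gamma_1,\dots,\Gamma_J$ and neck lengths $L^j_k\to\infty$ as in Theorem~\ref{thm:tree}, such that the following hold.
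\begin{enumerate}
\item The $M_k$ are pairwise diffeomorphic, and
\[
\ind_\mu(\Sigma_0)+\sum_{j=1}^J\ind(\Sigma_j)\leq p-1.
\]
\item The total absolute curvature is quantized:
\[
\lim_{k\to\infty}\K(M_k)=\sum_{j=0}^J\K(\Sigma_j)<\infty .
\]
\item If all the $\Gamma_j$ are totally geodesic, which is always the case for $n\leq6$, then $\A(M_k)\to\sum_{j=0}^J\A(\Sigma_j)<\infty$. Otherwise
\[
\A(M_k)=(1+o(1))\sum_{j=1}^Ja(\Gamma_j)L^j_k\to\infty .
\]
\item If all the $\Gamma_j$ are rigid, then the numbers $\A_{\rm ren}(\Sigma_j)$ exist and
\[
\A(M_k)-\sum_{j=1}^Ja(\Gamma_j)L^j_k\to\sum_{j=0}^J\A_{\rm ren}(\Sigma_j).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Suppose that $n\leq6$, and that the $M_k$ are embedded if $n=2$. Then all conical points are removable and the bubbles have at most $p-1$ non-flat components (Lemma~\ref{lem:remove}). For a sequence in $\mathfrak M_p(\Lambda,\mu)$, the hypersurface $\Sigma_0$ covers its image $m$ times, and (3) reduces to \eqref{eq:ABCS}.
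\end{rmk}

\begin{cor}\label{cor:finite}
Let $2\leq n\leq7$. The class $\I_p(\Lambda,\mu)$ contains finitely many diffeomorphism types, and there is a constant $C$ such that all its elements satisfy
\[
\K(M)\leq C,\qquad \A(M)\leq C\log\big(2+\max_M|A|\big).
\]
\end{cor}

The local picture behind these statements is the following. We write $r_k\ll t_k$ when $r_k/t_k\to0$. Coordinates centered at a point are Fermi coordinates if the point lies on $\partial N$, and normal coordinates otherwise.

\begin{thm}\label{thm:tree}
In Theorem~\ref{thm:main}, the indices $0,\dots,J$ are the vertices of a tree with root $0$. Each $j\geq1$ has centers $y^j_k\in N$ and scales $s^j_k\ll t^j_k$, where $t^j_k$ is the scale of the parent of $j$ and $s^0_k=1$. The neck lengths are $L^j_k=\log(t^j_k/s^j_k)$. In coordinates centered at $y^j_k$:
\begin{enumerate}
\item[(a)] $M_k/s^j_k$ converges smoothly to $\Sigma_j$ away from a finite set $Y_j$. This set has one point for each child of $j$, namely the limit of the centers of that child. The same holds for $j=0$ without rescaling.
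\item[(b)] Whenever $s^j_k\ll r_k\ll t^j_k$, the hypersurfaces $M_k/r_k$ converge smoothly away from the origin to the cone over $\Gamma_j$. This cone is stable.
\end{enumerate}
\end{thm}

Example~\ref{exa} shows that the divergent term in Theorem~\ref{thm:main} does occur for $n=7$, and that the theorem is false for every $n\geq8$. In those dimensions there is exactly one obstruction, expressed by the scale-invariant condition
\begin{equation}\label{eq:W}
\sup_k\ \sup_{t>0}\ t^n\,\h^n\big(M_k\cap\{|A|>t\}\big)<\infty .
\end{equation}

\begin{thm}\label{thm:high}
Let $n\geq8$. A sequence in $\I_p(\Lambda,\mu)$ has a subsequence satisfying the conclusions of Theorems~\ref{thm:main} and~\ref{thm:tree} if and only if it has a subsequence satisfying \eqref{eq:W}.
\end{thm}

In low dimensions we can also dispense with the area bound. The region of bounded curvature may then carry an unbounded amount of total curvature, so the identity concerns its complement. For $n=2$, degenerations without area bounds were analyzed in \cite{CKM} and by Carlotto--Franz \cite{CF}.

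\begin{thm}\label{thm:noarea}
Let $2\leq n\leq5$ and let $\{M_k\}$ be a sequence in $\I_p(\infty,\mu)$, embedded if $n=2$. After passing to a subsequence, there are complete, connected, non-flat bubbles $\Sigma_1,\dots,\Sigma_J$ of finite total curvature, with $J\leq\sum_j\ind(\Sigma_j)\leq p-1$, such that for every sufficiently large $T$
\[
\lim_{k\to\infty}\int_{M_k\cap\{|A|>T\}}|A|^n\,d\h^n=\sum_{j=1}^J\A(\Sigma_j).
\]
\end{thm}

\begin{rmk}
Three points are left open. First, Theorem~\ref{thm:noarea} would hold for $n=6$, with the same proof, if finite index were known to imply finite total curvature in $\R^7$; the stable case was recently settled in \cite{HLW2}. Second, for links that are not rigid we determine only the leading term of $\A(M_k)$. Third, Example~\ref{exa} uses a convergent sequence of flat metrics, and we do not construct an example in a single metric.
\end{rmk}

The article is organized as follows. Section~\ref{sec:prelim} contains an $\eps$-regularity lemma up to the boundary. It adapts the interior argument of Bellettini \cite{Be} and Hong--Li--Wang \cite{HLW1} by means of the perturbed second fundamental form of Edelen \cite{Ed16}. In Section~\ref{sec:bubbling} we show that curvature concentrates near a bounded number of points, counting scales in the manner of Cheeger--Naber \cite{CN}, and we build the tree. Section~\ref{sec:neck} treats the necks and proves Theorems~\ref{thm:main} and~\ref{thm:tree}. As in \cite{Ed}, the tool there is the {\L}ojasiewicz--Simon inequality \cite{Si}. We use it to show that the curvature in the radial direction is summable over all scales of a neck, which is why necks carry no absolute curvature. The remaining statements are proved in Section~\ref{sec:appl}, with the help of an area estimate given in the appendix.

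\section{Preliminary results on stable hypersurfaces}\label{sec:prelim}

\subsection{Coordinates and blow-ups}

Constants may depend on $N,\mathcal G,p,\Lambda,\mu$. We write $d$ for the ambient distance and fix a small $r_0>0$. The coordinates $x$ centered at $y$ are used on $\{|x|<r_y\}$, where $r_y=r_0$ if $y\in\partial N$, and $r_y=\min\{r_0,d(y,\partial N)\}$ otherwise. They satisfy $g_{ij}=\delta_{ij}+O(|x|)$. In Fermi coordinates $N=\{x^1\geq0\}$, and $\partial_1$ is normal to the boundary both for $g$ and for the Euclidean metric. The free boundary condition is therefore the same for the two metrics.

Let $w=x\cdot\nu/|x|$, where $\nu$ is the Euclidean unit normal of $M$. The interior and boundary monotonicity formulae (see \cite{ACS,GLZ}) give, for $M\in\I_p(\Lambda,\mu)$, $y\in N$ and $r>0$,
\begin{equation}\label{eq:mono}
\h^n(M\cap B_r(y))\leq C_0r^n,\qquad \int_{M\cap\{|x|<r_y\}}w^2|x|^{-n}\leq C .
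\end{equation}
To derive the second bound from the first, insert $(\max\{|x|,s\}^{-n}-r_y^{-n})_+\,x$, which is tangent to $\partial N$, in the first variation formula and let $s\to0$. Replacing $g$ by the Euclidean metric costs at most $C\int|x|^{1-n}\leq C$.

A point-scale sequence $(y_k,r_k)$ with $r_k\to0$ is \textsl{admissible} if $y_k\in\partial N$ for all $k$, or if $r_k\ll d(y_k,\partial N)$. The rescaled charts then converge to $\E=\{x^1\geq0\}$ or to $\E=\R^{n+1}$, respectively. A subsequence of $M_k/r_k$ converges to a varifold, which is stationary for vector fields tangent to $\partial\E$. Its \textsl{double}, obtained by adding the mirror image when $\E$ is a half-space and by doing nothing otherwise, is stationary in $\R^{n+1}$.

We use freely the standard compactness theorem for immersions, which follows from interior and Neumann estimates for minimal graphs. On a relatively open set where area and curvature are locally bounded, a subsequence converges smoothly, after reparametrization, to a proper free boundary minimal immersion. The double of such a limit in $\E$ is smooth, by reflection. It is two-sided, or stable, if the limit is.

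Finally we recall the theorem of Simons \cite{Ss}: if $m\leq6$ and the cone over a closed two-sided minimal hypersurface immersed in $S^m$ is stable, then that hypersurface is totally geodesic.

\subsection{An $\eps$-regularity lemma}

We say that $M$ is \textsl{$\mu$-stable} in a relatively open set $U$ if $\ind_\mu(M\cap U)=0$. Note that $M\cap B_{r_0}(y)$ is always two-sided, since a properly embedded hypersurface of a coordinate ball or half-ball separates it.

\begin{lem}\label{lem:eps}
Let $n\geq2$. There are $\eps_0,C>0$ such that, if $M\in\I_p(\Lambda,\mu)$ is $\mu$-stable in $B_r(y)$ and $r\leq r_0$, then
\begin{enumerate}
\item[(i)] $\int_{M\cap B_{r/2}(y)}|A|^3\leq Cr^{n-3}$;
\item[(ii)] if $\int_{M\cap B_r(y)}|A|^2\leq\eps_0r^{n-2}$, then $|A|\leq C/r$ on $M\cap B_{r/2}(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale so that $r=1$; the ambient geometry stays uniformly bounded. In this proof all quantities refer to the Riemannian metric. Let $\eta$ be a smooth extension of the outer unit normal of $\partial N$. For Lipschitz functions $f$ supported in $M\cap B_1$ we have
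\begin{gather}
\int_{\partial M}|f|+\|f\|_{L^{n/(n-1)}}\leq C\int(|\nabla f|+|f|),\label{eq:sob}\\
\int|A|^2f^2\leq\int|\nabla f|^2+C\int f^2+C\int_{\partial M}f^2.\label{eq:stab}
\end{gather}
The trace bound in \eqref{eq:sob} is the divergence theorem for $|f|\eta$. The other bound then follows from the Sobolev inequality of \cite{HoSp}, as $r_0$ is small. Inequality \eqref{eq:stab} follows from $\mu$-stability.

\textbf{Step 1: a subsolution.} Write $A(X,X')=\langle D_X\nu,X'\rangle$ and $h(X,X')=\langle D_X\eta,X'\rangle$, and define on $M$ the symmetric tensor
\[
B(X,X')=A(X,X')+h(X,\nu)\langle X',\eta\rangle+h(X',\nu)\langle X,\eta\rangle .
\]
Differentiating $\langle\nu,\eta\rangle=0$ along $\partial M$ gives $B(X,\eta)=0$ for $X$ tangent to $\partial M$. We have $B-A=O(1)$ and $\nabla(B-A)=O(1+|A|)$. Since $\dv A=O(1)$ by the Codazzi equation, also $\Delta(B-A)=O(1+|A|^2)$. The Simons and Codazzi equations thus give
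\begin{equation}\label{eq:B}
\Delta B=-|A|^2B+O(1+|A|^2),\qquad \nabla B=S+O(1+|A|),
\end{equation}
where $S$ is a totally symmetric trace-free $3$-tensor.

In an orthonormal frame put $b=\sum_{i>1}S_{11i}^2$ and $c=\sum_{i,l>1}S_{1il}^2$. Then
\[
|S(e_1,\cdot,\cdot)|^2=S_{111}^2+2b+c,\qquad |S|^2\geq S_{111}^2+3b+3c,\qquad S_{111}^2\leq(n-1)c .
\]
Hence $|S|^2\geq(1+\frac1n)|S(e_1,\cdot,\cdot)|^2$. Taking $e_1$ parallel to $\nabla|B|$, we obtain
\[
|\nabla B|^2\geq\big(1+\tfrac1{2n}\big)|\nabla|B||^2-C(1+|A|^2).
\]
Let $\alpha=1-\frac1{2n}$ and $u=|B|^\alpha$. Where $|B|$ is large,
\[
\Delta u=\alpha|B|^{\alpha-2}\big(\langle B,\Delta B\rangle+|\nabla B|^2-(2-\alpha)|\nabla|B||^2\big)\geq-\alpha(|A|^2+C|A|)u .
\]

On $\partial M$ take $e_n=\eta$ and $i,l<n$. Differentiating $B_{in}=0$ along $\partial M$ gives $\nabla_lB_{in}=O(|B|)$. By \eqref{eq:B}, the components $\nabla_nB_{il}$ and $\nabla_nB_{nn}$ are then $O(1+|A|)$. As $B_{in}=0$, these are the only components that appear in $\langle B,\nabla_nB\rangle$.

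Fix $\alpha<\beta<\beta'<1$. We have shown that, for a large constant $\ell_0$, on the set $\{u\geq\ell_0\}$ the norms $|A|$ and $|B|$ are comparable, and
\begin{equation}\label{eq:sub}
\Delta u\geq-\beta|A|^2u\ \text{ in }M,\qquad \partial_\eta u\leq Cu\ \text{ on }\partial M .
\end{equation}

\textbf{Step 2: an energy inequality.} Let $\ell\in[\ell_0,2\ell_0]$ and $v=(u-\ell)_+$. Let $f=v\phi$, where $0\leq\phi\leq1$ is a cut-off function in $B_1$. Integrating by parts and using \eqref{eq:sub},
\[
\int|\nabla f|^2\leq\int v^2|\nabla\phi|^2+\beta\int|A|^2uv\phi^2+C\int_{\partial M}(f^2+f).
\]
At each point, either $\beta u\leq\beta'v$ or $u$ is bounded by a constant. So
\[
\beta|A|^2uv\phi^2\leq\beta'|A|^2f^2+C\mathbf 1_{\{f>0\}}.
\]
We apply \eqref{eq:stab}, and estimate the boundary integrals by \eqref{eq:sob} and Young's inequality. Since $\beta'<1$, the gradient terms can be absorbed, and we get
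\begin{equation}\label{eq:cacc}
\int\big(|\nabla f|^2+|A|^2f^2\big)\leq C\int v^2(\phi^2+|\nabla\phi|^2)+C\h^n(\{f>0\}).
\end{equation}
Now $v^2\leq C|A|^2$, and $\int_{B_{3/4}}|A|^2\leq C$ by \eqref{eq:mono}--\eqref{eq:stab}. As $2+2\alpha\geq3$, inequality \eqref{eq:cacc} implies (i).

\textbf{Step 3: iteration.} By H\"older's inequality and \eqref{eq:sob} applied to $f^2$,
\[
\int f^2\leq C\h^n(\{f>0\})^{1/n}\int(|\nabla f|^2+f^2).
\]
Let $\rho_i=\frac12+2^{-i-1}$, $\ell_i=(2-2^{-i})\ell_0$ and $m_i=\int_{B_{\rho_i}}(u-\ell_i)_+^2$. Take $\ell=\ell_{i+1}$ and a cut-off function between $B_{\rho_{i+1}}$ and $B_{\rho_i}$. Then $\h^n(\{f>0\})\leq C4^im_i$, and \eqref{eq:cacc} gives $m_{i+1}\leq C(4^im_i)^{1+1/n}$. Since $m_0\leq C\eps_0$, it follows for small $\eps_0$ that $m_i\to0$. Thus $u\leq2\ell_0$ in $B_{1/2}$, which is (ii).
\end{proof}

\subsection{Conical blow-ups}

From here to the end of Section~\ref{sec:neck}, all hypersurfaces belong to a family $\mathfrak S$. For $n\leq7$ this is the whole of $\I_p(\Lambda,\mu)$. For $n\geq8$ it is a sequence in that class satisfying \eqref{eq:W}, on which constants may depend. The distinction matters only in the next lemma.

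\begin{lem}\label{lem:cone}
Let $M_k\in\mathfrak S$ and let $(y_k,r_k)$ be admissible. Assume that, in the rescaled charts, each point of $\E\setminus\{0\}$ has a neighborhood in which $M_k$ is $\mu$-stable for large $k$ and over which $\int_{M_k/r_k}w^2\to0$. Then the curvatures of $M_k/r_k$ are uniformly bounded on compact subsets of $\E\setminus\{0\}$.
\end{lem}

\begin{proof}
Consider first any admissible blow-up satisfying the stability assumption. Pass to a subsequence such that, on each ball of a countable basis, the supremum of the curvature either is bounded or tends to infinity. Let $Z$ be the closed set of points near which it is unbounded. Outside $Z$ we may assume smooth convergence to an immersion $\Sigma$.

If $z\in Z$ has a $\mu$-stable neighborhood, Lemma~\ref{lem:eps}(ii) gives
\begin{equation}\label{eq:conc}
\liminf_k\int_{(M_k/r_k)\cap B_s(z)}|A|^2\geq\eps_0s^{n-2}\quad\text{for all small }s .
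\end{equation}
A compact set of such points is therefore covered by $Cs^{2-n}$ balls of radius $s$. By \eqref{eq:mono}, these balls contain area at most $Cs^2$. It follows that the varifold limit is that of $\Sigma$. By Lemma~\ref{lem:eps}(i) and H\"older's inequality, the integral of $|A|^2$ over these balls is also small, uniformly in $k$. Hence \eqref{eq:conc} shows that $\Sigma$ is not flat near $z$.

Suppose now that the lemma fails, so that $Z$ contains a point $z\neq0$. The doubled limit is stationary and has $w=0$, so it is a cone. By a diagonal argument, a tangent cone at $z$ is again the limit of an admissible blow-up. This new blow-up is $\mu$-stable on every bounded set, and its set $Z$ contains the origin. The space $W$ of translations preserving its double contains the direction of $z$. If $Z\not\subset W$ we repeat the operation at a point of $Z\setminus W$, which increases $\dim W$.

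After finitely many steps we reach a stable cone $\Sigma$ with $0\in Z\subset W$ and $l=\dim W\geq1$. It is not flat, by the previous discussion. The space $W$ is invariant under the reflection, so the double of $\Sigma$ is properly immersed outside $W$. It is also tangent to $W$ and to the radial field. Outside $W$ it is thus the product of $W$ with a stable cone, whose link is a closed two-sided minimal hypersurface of $S^{n-l}$ that is not totally geodesic.

For $n\leq7$ this contradicts the theorem of Simons. In any dimension it gives $\h^n(\Sigma\cap B_1\cap\{|A|>t\})\geq ct^{l-n}$ for large $t$. This contradicts \eqref{eq:W}, which is inherited by $\Sigma$.
\end{proof}

\section{Bubbling analysis}\label{sec:bubbling}

\subsection{Counting the points of concentration}

For $n=7$ curvature can concentrate in stable regions, so the index alone does not count the points of concentration.

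\begin{prop}\label{prop:curv}
There is a constant $\kappa$ such that, for every $M\in\mathfrak S$, some non-empty set $S\subset N$ with at most $\kappa$ points satisfies $|A|\,d(F(\cdot),S)\leq\kappa$ on $M$.
\end{prop}

\begin{proof}
\textbf{Step 1: locating the index.} Call a ball unstable if $M$ is not $\mu$-stable in it. As $M$ is smooth and compact, the radii of unstable balls have a positive lower bound. Choose disjoint unstable balls one after the other, each with radius at most twice the infimum of the radii still available. The process stops after at most $p-1$ steps; let $S^0$ be the set of centers. An unstable ball $B_r(y)$ meets a chosen ball, and the first one it meets has radius at most $2r$. Hence
\begin{equation}\label{eq:S0}
M\text{ is $\mu$-stable in }B_r(y)\text{ whenever }3r\leq d(y,S^0).
\end{equation}

\textbf{Step 2: few scales are bad.} We claim that there is an integer $m$ with the following property. For all $M\in\mathfrak S$ and $y\in N$, at most $m$ of the dyadic annuli $\{r/2<d(y,\cdot)\leq r\}$, $r\in2^{\mathbb Z}$, contain a point of $M$ where $|A|\,d(y,\cdot)\geq m$.

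Otherwise there are $M_k$ and $y_k$ with more than $k$ such radii for $m=k$. Let $y_k'$ be a point of $\partial N$ nearest to $y_k$; omit it if $\partial N=\emptyset$. Given $T>1$, discard a radius $r$ in each of these cases:
\begin{itemize}
\item $r\geq1/T$;
\item the distance from $y_k$ to some point of $S^0_k\cup\{y_k'\}$ lies in $[r/T,Tr]$;
\item in the chart at $y_k$ or at $y'_k$, the region $\{r/T\leq|x|\leq Tr\}$ contributes more than $1/T$ to the integral in \eqref{eq:mono}.
\end{itemize}
The number of discarded radii is bounded in terms of $T$, independently of $k$. So if $T=T_k\to\infty$ slowly enough, some radius $r_k$ survives.

Along a subsequence, $d(y_k,y_k')/r_k$ tends to infinity or to zero. Accordingly $(y_k,r_k)$ or $(y'_k,r_k)$ is admissible. In the rescaled charts the points of $S^0_k$ tend to the origin or to infinity. By \eqref{eq:S0} and the third item, Lemma~\ref{lem:cone} applies. It bounds $r_k|A|$ on the annulus of radius $r_k$, a contradiction.

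\textbf{Step 3: a counting argument.} Fix $b$ such that every subset of $N$ of diameter $\delta$ splits into $b$ subsets of diameter at most $\delta/4$. Let $X\subset N$ be finite, and suppose that for every $y\in X$ the set $X\setminus\{y\}$ meets at most $i$ dyadic annuli centered at $y$. We claim that $|X|\leq b^i$.

This is clear for $i=0$. For the inductive step, split $X$ as above. Each $y\in X$ is at distance at least $\delta/2$ from some point of $X$, and the annulus containing that point misses the subset containing $y$. So each subset satisfies the hypothesis with $i-1$ in place of $i$.

\textbf{Step 4: conclusion.} Let $z_1\in M$ maximize $|A|$. Given $z_1,\dots,z_i$, let $z_{i+1}$ maximize $|A|$ on the compact set
\[
\{z\in M:\ |A|(z)\,d(F(z),F(z_l))\geq m\text{ for all }l\leq i\},
\]
and stop if this set is empty. The numbers $|A|(z_i)$ do not increase, so
\[
|A|(z_i)\,d(F(z_i),F(z_l))\geq m\quad\text{for all }i\neq l .
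\]
By Steps 2 and 3, the process stops after at most $b^m$ steps. The points $F(z_i)$ form the required set.
\end{proof}

\subsection{The tree of bubbles}\label{subs:tree}

Let $\mathcal L$ be the set of links in $S^n$ with $|A|\leq\kappa$ and volume $|\Gamma|\leq2nC_0$, including the empty one. It is smoothly compact up to reparametrization. The inequality of Simon \cite[Theorem 3]{Si} says that for each $\Gamma_0\in\mathcal L$ there are $\gamma\in(0,\frac12)$ and $C$ such that
\[
\big||\Gamma|-|\Gamma_0|\big|^{1-\gamma}\leq C\|H_\Gamma\|_{L^2}
\]
for all normal graphs $\Gamma$ over $\Gamma_0$ of small $C^{2,1/2}$ norm. In particular the volume is locally constant on $\mathcal L$, so its values form a finite set $\Omega$. By compactness, there are fixed $\gamma$ and $C$ such that
\begin{equation}\label{eq:LS}
\dist(|\Gamma|,\Omega)^{1-\gamma}\leq C\|H_\Gamma\|_{L^2}
\end{equation}
for all $\Gamma$ in a $C^{2,1/2}$-neighborhood of $\mathcal L$.

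Let $\{M_k\}\subset\mathfrak S$, with convergent metrics, and let $S_k$ be given by Proposition~\ref{prop:curv}. If $\partial N\neq\emptyset$, add to $S_k$ a nearest boundary point for each of its elements. After passing to a subsequence, the points of $S_k$ form a fixed number of sequences, each lying on $\partial N$ for all $k$ or for none. We may also assume that there is a list of scales
\[
1=\sigma^0_k\gg\sigma^1_k\gg\dots\gg\sigma^q_k
\]
such that $(1+\max_{M_k}|A|)^{-1}$, and each distance between two points of $S_k$, is comparable to a member of the list. We call $r_k$ an \textsl{intermediate scale} if $\sigma^l_k\ll r_k\ll\sigma^{l-1}_k$ for some $l$.

\begin{lem}\label{lem:inter}
After passing to a subsequence and adding finitely many scales to the list, the following holds. If, along any subsequence, $y_k\in S_k$, $r_k$ is intermediate and $(y_k,r_k)$ is admissible, then $M_k/r_k$ subconverges smoothly in $\E\setminus\{0\}$ to a cone whose doubled link lies in $\mathcal L$.
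\end{lem}

\begin{proof}
At an intermediate scale, each point of $S_k$ tends to the origin or to infinity. Hence the convergence is smooth in $\E\setminus\{0\}$, and the doubled limit $\check\Sigma$ satisfies $|A|\leq\kappa/|x|$. Its tangent cones at the origin and at infinity have links $\Gamma',\Gamma''\in\mathcal L$, and the monotonicity formula gives
\[
n\int_{\check\Sigma}w^2|x|^{-n}=|\Gamma''|-|\Gamma'| .
\]
If $\check\Sigma$ is not a cone, this number is positive, so it is at least the smallest gap $\delta_0$ in $\Omega$. In that case we pass to the subsequence in question and add $r_k$ to the list.

Each addition yields an annulus, centered at a point of $S_k$ and with radii comparable to $r_k$, that contributes at least $\delta_0/(3n)$ to the integral in \eqref{eq:mono}. Annuli with the same center that come from different additions are eventually disjoint. Thus only finitely many additions occur.
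\end{proof}

A \textsl{cluster of level $l$} is an equivalence class of the sequences in $S_k$ under the relation $d(y_k,y_k')=O(\sigma^l_k)$. The vertices of our tree are the pairs consisting of a level and a cluster of that level. The root is the unique cluster of level $0$. The parent of a cluster of level $l\geq1$ is the cluster of level $l-1$ containing it.

For a vertex $j$ of level $l\geq1$, set $s^j_k=\sigma^l_k$ and $t^j_k=\sigma^{l-1}_k$. Choose $y^j_k$ in the cluster, and on $\partial N$ if possible. If this is not possible, then $d(y^j_k,\partial N)\geq ct^j_k$, because $S_k$ contains a nearest boundary point. So $(y^j_k,r_k)$ is admissible whenever $r_k\ll t^j_k$.

By Proposition~\ref{prop:curv}, a subsequence of $M_k/s^j_k$ converges smoothly to an immersion $\Sigma_j$ away from the limits of the centers of the children of $j$. These limits are distinct. At level $q$ there are no children, and the convergence is smooth everywhere since $|A|\leq C/\sigma^q_k$. The same argument without rescaling yields $\Sigma_0$. This proves Theorem~\ref{thm:tree}(a). We may assume that the changes of coordinates between each vertex and its parent converge at the scale of the parent.

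For $R$ large and then $k$ large, $M_k$ is the union of the \textsl{necks}
\[
M_k\cap\{Rs^j_k\leq|x|\leq t^j_k/R\},\qquad j=1,\dots,J,
\]
in coordinates at $y^j_k$, and of $J+1$ \textsl{bodies}. These pieces have disjoint interiors, and the $j$-th body converges after rescaling to $\Sigma^R_j$.

\section{Neck analysis}\label{sec:neck}

Fix $j\geq1$, work in the coordinates at $y^j_k$, and set
\[
I_k(R)=[\log(Rs^j_k),\ \log(t^j_k/R)].
\]
In the estimates on the neck, $\nu$, $A=D\nu$ and $H=\operatorname{tr}A$ are \emph{Euclidean} quantities. Let $M_k(\tau)$ be the part of $e^{-\tau}M_k$ in $\{e^{-2}\leq|x|\leq e^2\}$, and let $\Gamma_k(\tau)$ be its intersection with the unit sphere.

By Lemma~\ref{lem:inter}, if $R$ and then $k$ are large, $M_k(\tau)$ is as close as we wish in $C^\infty$ to a cone with doubled link in $\mathcal L$, uniformly for $\tau\in I_k(R)$. A priori this cone depends on $\tau$. The rescaled metric differs from the Euclidean one by $O(e^\tau)$ in every $C^m$ norm. Hence on $M_k(\tau)$ both $H$ and the difference between the two second fundamental forms are $O(e^\tau)$ in every $C^m$ norm. Define
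\[
\eps_k(\tau)=e^\tau+\|w\|_{C^2(M_k(\tau)\cap\{1/2\leq|x|\leq2\})}.
\]

The function $\psi=x\cdot\nu=|x|w$ satisfies
\begin{equation}\label{eq:psi}
\nabla\psi=A(x^T),\qquad \Delta\psi+|A|^2\psi=H+x\cdot\nabla H .
\end{equation}
Along the free boundary, $x^T$ is tangent to $\partial M_k$ and $\nu\cdot\partial_1=0$. So the conormal derivative of $\psi$ is $\pm x^T(\nu\cdot\partial_1)=0$. Interior and Neumann Schauder estimates give
\begin{equation}\label{eq:schauder}
\eps_k(\tau)\leq C\Big(e^\tau+\|w\|_{L^2(M_k(\tau)\cap\{e^{-1}\leq|x|\leq e\})}\Big).
\end{equation}

The second fundamental form of $\Gamma=\Gamma_k(\tau)$ in the sphere is
\[
A_\Gamma(X,X')=\frac{A(X,X')-w\,X\cdot X'}{\sqrt{1-w^2}} .
\]
The remaining components of $A$ are given by the first equation in \eqref{eq:psi}. Consequently
\begin{equation}\label{eq:radial}
\sup_\Gamma|A-A_\Gamma\oplus0|+\|H_\Gamma\|_{C^1}\leq C\eps_k(\tau).
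\end{equation}

In the half-space case, $\Gamma$ meets the equator orthogonally. It is then the normal graph, over a nearby link, of a small smooth function with zero Neumann data. The even extension of that function is small in $C^{2,1}$, so \eqref{eq:LS} applies to the double of $\Gamma$.

\begin{prop}\label{prop:neck}
The quantity $\displaystyle\delta(R)=\limsup_{k\to\infty}\int_{I_k(R)}\eps_k(\tau)\,d\tau$ tends to zero as $R\to\infty$.
\end{prop}

\begin{proof}
It suffices to show that the integral over $I_k(R_k)$ tends to zero, along any subsequence and for any $R_k\to\infty$. All that follows holds uniformly for $\tau$ within distance $2$ of that interval.

Consider the flux $\theta(\tau)=\int_{\Gamma_k(\tau)}\sqrt{1-w^2}$. It is continuous in $\tau$, and lies within $o(1)$ of the finite set $\Omega$, or of $\frac12\Omega$ in the half-space case. So it lies within $o(1)$ of a single element $\omega_k$ of that set.

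We have $\dv(|x|^{-n}x^T)=|x|^{-n}(nw^2-H\psi)$, and this vector field has no flux through the free boundary. Also, $|H\psi|\leq C|x|$ on the unscaled neck. For a suitable constant $C_1$, the function $f(\tau)=\theta(\tau)-\omega_k+C_1e^\tau$ therefore satisfies
\[
f(\tau_2)-f(\tau_1)\geq e^{\tau_2}-e^{\tau_1}+\int_{M_k\cap\{e^{\tau_1}\leq|x|\leq e^{\tau_2}\}}w^2|x|^{-n}\qquad(\tau_1<\tau_2).
\]
Thus $f$ is increasing, and $\sup|f|\to0$. Let $D(\tau)=(f(\tau+1)-f(\tau-1))^{1/2}$. By the last inequality and \eqref{eq:schauder},
\[
e^\tau\leq D(\tau)^2,\qquad \eps_k(\tau)\leq CD(\tau).
\]

The flux $\theta(\tau)$ differs from $|\Gamma_k(\tau)|$ by at most $C\eps_k(\tau)^2$. Hence \eqref{eq:LS} and \eqref{eq:radial} give
\[
|f(\tau)|\leq CD(\tau)^{1/(1-\gamma)}+CD(\tau)^2 .
\]
On $[\tau-1,\tau+1]$ the oscillation of $f$ is $D(\tau)^2$. Since $1/(1-\gamma)<2$, we get $|f|^{1-\gamma}\leq CD(\tau)$ on this whole interval. With $\Phi(z)=\operatorname{sgn}(z)|z|^\gamma$, it follows that
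\[
\Phi(f(\tau+1))-\Phi(f(\tau-1))=\int_{f(\tau-1)}^{f(\tau+1)}\gamma|z|^{\gamma-1}\,dz\geq cD(\tau)\geq c'\eps_k(\tau).
\]
When we integrate in $\tau$ the left-hand side telescopes. So $\int_{I_k(R_k)}\eps_k\leq C\sup|f|^\gamma\to0$.
\end{proof}

We now parametrize the neck by the flow of $\xi=x^T/(1-w^2)$. This field is tangent to the free boundary and satisfies $\xi(\log|x|)=1$. Fix $\tau_0\in I_k(R)$. Following the flow and projecting radially, we obtain parametrizations $G_\tau:\Gamma_k(\tau_0)\to S^n$ of the sections $\Gamma_k(\tau)$, with
\[
\partial_\tau G_\tau=\frac{w}{1-w^2}\Big(w\frac{x}{|x|}-\nu\Big).
\]
As a function on $\Gamma_k(\tau)$, the right-hand side has $C^2$ norm at most $C\eps_k(\tau)$, and the sections have uniformly bounded geometry. Differentiating twice and applying Gronwall's inequality, we find for $R$ and $k$ large
\begin{equation}\label{eq:flow}
\|G_\tau-G_{\tau_0}\|_{C^2}\leq C\Big|\int_{\tau_0}^\tau\eps_k\Big|\qquad(\tau\in I_k(R)).
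\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Only (b) remains. Let $\tau_0$ be the midpoint of $I_k(R)$, which does not depend on $R$. Pass to a subsequence such that $\Gamma_k(\tau_0)$ converges to a link $\Gamma_j$. If $s^j_k\ll r_k\ll t^j_k$, every subsequential limit of $M_k/r_k$ is a cone by Lemma~\ref{lem:inter}. By \eqref{eq:flow} and Proposition~\ref{prop:neck}, its link is $\Gamma_j$ up to reparametrization.

If this cone were unstable, it would contain $p$ disjoint compact unstable regions, by scaling. Then $\lambda_p(M_k)\to-\infty$, which is impossible.

Finally, consider a sequence of dilations of $\Sigma_j$ at infinity, or of its parent at the limit of the points $y^j_k$. By a diagonal argument, it is approximated by blow-ups of $M_k$ at scales between $s^j_k$ and $t^j_k$. So both hypersurfaces are conical there, with link $\Gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
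The convergence statement and the fact that the $\Sigma_j$ are bubbles have just been proved.

(1) Compactly supported sections on the various $\Sigma_j$ can be transplanted to disjoint bodies of $M_k$. After rescaling the second variation forms converge, and for $j\geq1$ the constant $\mu$ is multiplied by $(s^j_k)^2\to0$. The index inequality follows from $\ind_\mu(M_k)\leq p-1$.

Now fix a large $R$. The spheres bounding the $\Sigma^R_j$ are transverse to them. So for large $k$ the bodies are parametrized by the $\Sigma^R_j$ through maps which converge smoothly after rescaling. The flow of $\xi$ makes each neck a product. Hence $M_k$ is obtained by gluing the fixed manifolds $\Sigma^R_j$ along their spherical sections, by diffeomorphisms $h^j_k$ induced by that flow.

By \eqref{eq:flow}, the $h^j_k$ and their inverses are bounded in $C^2$. Along a subsequence they converge in $C^1$. For large $k$ and $k'$, the map $(h^j_k)^{-1}\circ h^j_{k'}$ is then $C^1$-close to the identity, hence smoothly isotopic to it. Isotopic gluing maps give diffeomorphic manifolds.

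(2) On the bodies, the integrals converge to $\K(\Sigma^R_j)$. The matrix $A_\Gamma\oplus0$ is singular, so \eqref{eq:radial} gives $|\det A|\leq C\eps_k(\tau)$ along $\Gamma_k(\tau)$, for either metric. By scale invariance and the coarea formula, the $j$-th neck contributes at most $C\int_{I_k(R)}\eps_k$ to $\K(M_k)$. In particular $\K(M_k)$ is bounded. We let $k\to\infty$ and then $R\to\infty$, and use Proposition~\ref{prop:neck}.

(4) In the same way, for an interval $I\subset I_k(R)$, estimate \eqref{eq:radial} gives
\begin{equation}\label{eq:Aneck}
\A\big(M_k\cap\{\log|x|\in I\}\big)=\int_I\big(a(\Gamma_k(\tau))+O(\eps_k(\tau))\big)\,d\tau .
\end{equation}
By Theorem~\ref{thm:tree}(b), all the sections $\Gamma_k(\tau)$, $\tau\in I_k(R)$, are arbitrarily close to $\Gamma_j$ when $R$ and then $k$ are large.

Suppose that $\Gamma_j$ is rigid. Let $\Gamma$ be a component of its double, with Jacobi operator $\mathcal J$, and let $\Gamma'$ be the corresponding component of the double of $\Gamma_k(\tau)$. By rigidity and the implicit function theorem, a small rotation of $\Gamma'$ is the graph over $\Gamma$ of a small function $u$ that is $L^2$-orthogonal to $\ker\mathcal J$. Hence
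\[
\|u\|_{C^{2,1/2}}\leq C\|\mathcal Ju\|_{C^{0,1/2}}\leq C\|H_{\Gamma'}\|_{C^{0,1/2}}+C\|u\|^2_{C^{2,1/2}} .
\]
We absorb the last term and use \eqref{eq:radial}. Since $a$ is invariant under rotations, we obtain $|a(\Gamma_k(\tau))-a(\Gamma_j)|\leq C\eps_k(\tau)$. Therefore
\begin{equation}\label{eq:rigid}
\Big|\A\big(M_k\cap\{\log|x|\in I\}\big)-a(\Gamma_j)|I|\Big|\leq C\int_I\eps_k .
\end{equation}

Apply this to the two intervals forming $I_k(R)\setminus I_k(R')$, where $R<R'$, and let $k\to\infty$. The Cauchy criterion and Proposition~\ref{prop:neck} show that the limits defining the $\A_{\rm ren}(\Sigma_j)$ exist. Then apply it to $I_k(R)$, whose length is $L^j_k-2\log R$. The link $\Gamma_j$ occurs twice in the renormalizations, once for $\Sigma_j$ and once for its parent. Adding the contributions of the bodies, and letting $k\to\infty$ and then $R\to\infty$, we obtain (4).

(3) For $n\leq6$ the links are totally geodesic, by Theorem~\ref{thm:tree}(b) and the theorem of Simons. Such links are rigid and have $a=0$, so the first assertion is a special case of (4). In general, for fixed large $R$, the bodies contribute $O(1)$ to $\A(M_k)$. By \eqref{eq:rigid}, so do the necks with $a(\Gamma_j)=0$. Every other neck contributes $(a(\Gamma_j)+o(1))L^j_k$, by \eqref{eq:Aneck} and Theorem~\ref{thm:tree}(b).
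\end{proof}

\section{Applications and examples}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
A sequence of pairwise non-diffeomorphic hypersurfaces, or one with $\K(M_k)\to\infty$, would contradict Theorem~\ref{thm:main}. For the last bound, Proposition~\ref{prop:curv} and \eqref{eq:mono} show that each region $\{r/2<d(\cdot,S)\leq r\}$ contributes at most $C$ to $\A(M)$. So does the region where $d(\cdot,S)\leq(1+\max|A|)^{-1}$. Summing over dyadic $r$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Sections~\ref{sec:bubbling} and~\ref{sec:neck} were written so as to cover sequences satisfying \eqref{eq:W}. Conversely, assume the conclusions of Theorem~\ref{thm:tree}. Up to a subsequence, any sequence of points $z_k\in M_k$ lies either in a body with fixed $R$, or at a distance $r_k$ from some $y^j_k$ with $s^j_k\ll r_k\ll t^j_k$. Hence (a) and (b) give $|A|\leq C+C\sum_jd(\cdot,y^j_k)^{-1}$. Together with \eqref{eq:mono}, this implies \eqref{eq:W}.
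\end{proof}

\begin{lem}\label{lem:remove}
Let $n\leq6$, and let the $M_k$ be embedded if $n=2$. Then each sheet of each $\Sigma_j$ extends smoothly across $Y_j$, and the bubbles have at most $p-1$ non-flat components altogether, each of them unstable.
\end{lem}

\begin{proof}
The links are totally geodesic. Each of their components is a great sphere, or half of one, covered once. For $n\geq3$ this is because $S^{n-1}$ is simply connected, and for $n=2$ because the links are smooth limits of embedded curves. So each sheet is a graph over a punctured ball or half-ball, with gradient tending to zero at the puncture. Its $C^1$ extension solves the minimal surface equation weakly, with the natural boundary condition, and is therefore smooth.

A complete stable two-sided minimal hypersurface with Euclidean area growth is flat for $n\leq6$ (see \cite{Be}). Applying this to doubles, we see that each non-flat component of a bubble is unstable. It remains so after deleting finitely many points, which have zero capacity. Now use Theorem~\ref{thm:main}(1).
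\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noarea}]
Let $P_k\subset M_k$ and $r_1$ be given by Proposition~\ref{prop:area} below. If $P_k$ is empty along a subsequence, the curvature is bounded and we take $J=0$. Otherwise we may assume that $F_k(P_k)$ converges to a finite set $Y$. Choose $r<r_1/2$ so small that the balls $B_r(y)$, $y\in Y$, are disjoint, and miss $\partial N$ unless $y\in\partial N$. Let $M_k'$ be the union of the components of $M_k\cap B_r(Y)$ that meet $P_k$.

Then $M_k'$ is properly immersed in $B_r(Y)$, has area at most $p-1$, and satisfies $|A|\,d(\cdot,F_k(P_k))\leq C$. Subsection~\ref{subs:tree}, Section~\ref{sec:neck} and Lemma~\ref{lem:remove} use only this curvature estimate, the local bounds \eqref{eq:mono} and the bound on $\ind_\mu$. They therefore apply to $M_k'$ on compact subsets of $B_r(Y)$. Let $\Sigma_0$ be the limit, and let $\Sigma_1,\dots,\Sigma_J$ now denote the non-flat components of the bubbles, with their punctures filled in. For $U=B_{r'}(Y)$, with a generic $r'\in(r/2,r)$, we obtain
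\[
\A(M_k'\cap U)\to\A(\Sigma_0\cap U)+\sum_{j=1}^J\A(\Sigma_j),\qquad J\leq\sum_{j=1}^J\ind(\Sigma_j)\leq p-1 .
\]

Outside $M'_k\cap U$, the intrinsic distance to $P_k$ is eventually at least $r/4$, so the curvature of $M_k$ is bounded there. The curvature of $\Sigma_0\cap U$ is bounded by Lemma~\ref{lem:remove}. Let $T$ exceed both bounds. By smooth convergence away from finitely many points, and the area bound near those points,
\[
\int_{M_k'\cap U\cap\{|A|\leq T\}}|A|^n\to\A(\Sigma_0\cap U).
\]
Subtracting this from the previous limit proves the theorem.
\end{proof}

\begin{exa}\label{exa}
Let $\Sigma\subset\R^8$ be a smooth $O(4)\times O(4)$-invariant area-minimizing hypersurface asymptotic to the Simons cone \cite{HS}, and let $s_k\to0$. The angle between $s_k\Sigma$ and the unit sphere tends to $\pi/2$. By slightly tilting the profile curve of the sphere, we get domains $N_k$ which converge smoothly to the unit ball and whose boundaries meet $s_k\Sigma$ orthogonally. We regard them as a convergent sequence of flat metrics on the ball.

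The embedded hypersurfaces $M_k=s_k\Sigma\cap N_k$ have bounded area. Choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $B_{1/2}$ and equals $1$ on $B_{1/4}$. Then
\[
Q(\phi)=Q(\chi_1\phi)+Q(\chi_2\phi)-\int(|\nabla\chi_1|^2+|\nabla\chi_2|^2)\phi^2\geq-C\int\phi^2 .
\]
Indeed $\Sigma$ is stable, the curvature is bounded on the support of $\chi_2$, and the boundary term is controlled by the trace inequality. So $M_k\in\I_1(\Lambda,\mu)$ for suitable $\Lambda$ and $\mu$. The link $S^3(1/\sqrt2)\times S^3(1/\sqrt2)$ has $|A|^2=6$ and volume $\pi^4/2$, whence
\[
\A(M_k)=\tfrac12\,6^{7/2}\pi^4\log(1/s_k)+O(1).
\]
In particular, the logarithm in Corollary~\ref{cor:finite} cannot be improved.

For $n\geq8$, take the product with a flat torus $T^{n-7}$. The area and the first eigenvalue stay bounded, but the curvature now blows up along a torus. So no subsequence converges smoothly away from a finite set.
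\end{exa}

\appendix

\section{Local area estimates}

We use the following known result. \emph{Let $2\leq n\leq5$. A complete, connected, two-sided minimal hypersurface immersed in $\R^{n+1}$ has finite total curvature if it has finite index, and is a hyperplane if it is stable.} See \cite{FC,CL,CLMS,Ma}, and \cite[Theorem A.2]{CG} for the finite index statement in this form. Finite total curvature implies in turn that the immersion is proper and has Euclidean area growth \cite{An}. By reflection, which at most doubles the index, the same holds for free boundary hypersurfaces in a half-space.

Below, $\mathcal B_r$ denotes an intrinsic ball, and $\omega_n$ is the volume of the unit ball of $\R^n$.

\begin{prop}\label{prop:area}
Let $2\leq n\leq5$. There are $C,r_1>0$ such that, for every $M\in\I_p(\infty,\mu)$, embedded if $n=2$,
\begin{enumerate}
\item[(i)] some set $P\subset M$ with at most $p-1$ points satisfies $|A|\min\{1,d_M(\cdot,P)\}\leq C$;
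\item[(ii)] for every $y\in N$, each component of $M\cap B_{r_1}(y)$ has area at most $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Step 1 of Proposition~\ref{prop:curv}, with intrinsic balls, gives a set $P$ such that $\mathcal B_r(z)$ is $\mu$-stable whenever $3r\leq d_M(z,P)$. If (i) failed, the usual point selection and blow-up would give a complete, two-sided, stable, non-flat minimal hypersurface, possibly with free boundary on a hyperplane. This contradicts the result just quoted.

Suppose that (ii) fails. Then there are $M_k$ and $r_k\to0$ such that a component of $M_k\cap B_{r_k}(y_k)$ has area greater than $1$. Add a point $z^*_k$ of this component to $P_k$. Then add, for each point of $P_k$, an intrinsically nearest point of $\partial M_k$, if there is one. We may assume that $|P_k|=m$ is constant. The function
\[
V_k(r)=\max_{z\in P_k}r^{-n}\h^n(\mathcal B_r(z))
\]
is continuous, and $V_k(0^+)\leq\omega_n$.

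\textbf{Step 1: blow-ups under a volume bound.} Suppose that $\rho_k\to0$, that $V_k$ is uniformly bounded on $(0,\rho_k]$, and that $z_k\in P_k$. Rescale by $\rho_k^{-1}$. By (i), the geometry is bounded at any definite distance from $P_k$. So the volume bound limits the number of small balls needed to cover $\{\delta\leq d_{M_k}(\cdot,P_k)\leq1/2\}$. Each further step of fixed length away from $P_k$ multiplies this number by a bounded factor.

Hence a subsequence, based at $z_k$, converges to a proper length space $X$ with a $1$-Lipschitz map $F:X\to\E$. The convergence is smooth away from the finite set $Y$ of limits of points of $P_k$, and the volumes of balls converge. The hypersurface $X\setminus Y$ is two-sided and has index at most $p-1$.

Let $y\in Y$, normalize $F(y)=0$, and write $\varrho=d_X(y,\cdot)\geq|F|$. If the free boundary accumulates at $y$, then $0\in\partial\E$, and $F$ has no flux through that boundary. For almost every small $r$, the divergence theorem thus gives $n\h^n(\mathcal B_r(y))\leq\int_{\{\varrho=r\}}|F|$. Equivalently,
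\[
\frac{d}{dr}\Big(r^{-n}\h^n(\mathcal B_r(y))\Big)\geq r^{-n}\int_{\{\varrho=r\}}\Big(1-\frac{|F|}{\varrho}\Big).
\]
So $(1-|F|/\varrho)\varrho^{-n}$ is integrable near $y$. The gradient of $|F|/\varrho$ is at most $2/\varrho$, and by (i) balls of radius $c\varrho$ have volume comparable to $(c\varrho)^n$ for small $c$. It follows that $|F|/\varrho\to1$ at $y$.

A punctured neighborhood of $y$ is therefore properly immersed in a punctured ball, with Euclidean area growth and $|A|\leq C/|x|$. Its tangent cones have smooth links. They are stable because the index is finite, and so they are flat by the theorem of Simons. As in Lemma~\ref{lem:remove}, each component of a link is covered once. The neighborhood thus splits into finitely many sheets, each of density one at the origin, after reflection if it has boundary. By Allard's theorem each sheet extends smoothly across $y$.

We conclude that $X$ consists of finitely many complete hypersurfaces of finite index, glued at the points of $Y$. By the result quoted above, $F$ is proper on $X$ and the volume ratios of balls in $X$ are bounded.

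\textbf{Step 2: $V_k$ is uniformly bounded on $(0,r_k]$.} Suppose not, and pass to a subsequence along which the supremum tends to infinity. Choose $\Theta_1>\omega_n$ outside $\frac{\omega_n}2\mathbb N$, and let $\rho^1_k$ be the first radius at which $V_k=\Theta_1$. Apply Step 1 at this scale to every point of $P_k$. Choose $\Theta_2>\Theta_1$, again outside $\frac{\omega_n}2\mathbb N$, above the supremum of the volume ratios of the resulting limits. The first radius $\rho^2_k$ at which $V_k=\Theta_2$ then satisfies $\rho^1_k\ll\rho^2_k\leq r_k$.

Continue in this way until $m^2+p$ scales $\rho^i_k$ have been defined. Let $X_i$ be the limit at scale $\rho^i_k$, based at a point realizing $V_k(\rho^i_k)$. Its unit ball has volume $\Theta_i$.

At most $m^2$ of these scales are comparable to a distance between two points of $P_k$. At most $p-1$ of the $X_i$ are unstable, because compact subsets of their smooth parts come from disjoint regions of $M_k$, on which $d_{M_k}(\cdot,P_k)$ is comparable to $\rho^i_k$. So some $X_i$ is stable and has $Y=\{y\}$.

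This $X_i$ is a union of hyperplanes and half-hyperplanes glued at $y$. If a half-hyperplane occurs, the boundary point nearest to the base point converges to a point of $Y$, that is, to $y$. Then $F(y)\in\partial\E$, and $y$ lies on the boundary of every half-hyperplane. In either case $\Theta_i\in\frac{\omega_n}2\mathbb N$, a contradiction.

\textbf{Step 3: conclusion.} By Step 2, we can apply Step 1 with $\rho_k=r_k$ and $z_k=z^*_k$. Since $F$ is proper on the limit, there is $R$ such that $|F-F(z^*)|\geq3$ outside $\mathcal B_R(z^*)$. For large $k$, the component of $M_k\cap B_{r_k}(y_k)$ containing $z_k^*$ thus lies in $\mathcal B_{(R+1)r_k}(z^*_k)$. Its area is $O(r_k^n)$, contrary to our assumption.
\end{proof}

\end{document}
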